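\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\jw}[1]{f^{(#1)}}

\begin{document}

\title{A short proof of the rotational triple point obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the principal graphs of a subfactor first branch at a triple point, and that a vertex just past the branch is $1$-valent. A theorem of Snyder then relates the rotational eigenvalue to the dimensions of the vertices past the branch. We give a short proof. Rotating the projection at the $1$-valent vertex by one click produces two phases, and the rotational eigenvalue is minus their product. The theorem follows by eliminating one unknown from two linear equations. The proof needs no connections, no formula for a rotational eigenvector, and no case distinctions.
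\end{abstract}

\maketitle

\section{Introduction}

A triple point obstruction is a condition which a pair of graphs with a $3$-valent vertex must satisfy in order to come from a subfactor. Such conditions have been basic tools in the classification of subfactors of small index since Haagerup applied the first one, which is due to Ocneanu \cite{Haa94}. This note concerns Snyder's obstruction \cite{Sny13}, which applies when the first branch point has a $1$-valent neighbor one level deeper.

We know of two proofs of Snyder's theorem. The original one solves for part of the connection and then uses the relation between connections and rotation established in \cite{IJMS12}. The second, which is the simpler, is due to Penneys \cite[\S 3.1]{Pen15}. It stays inside the planar algebra and obtains the theorem from a more general obstruction, proved by expanding a quadratic relation of Liu in terms of a rotational eigenvector. Both proofs write down a vector perpendicular to Temperley-Lieb in each shading, compare the two vectors using their norms and a square root of the rotational eigenvalue, and square at the end to remove the root. We show that all of this can be omitted.

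Our notation follows \cite{Sny13}. Let $N \subset M$ be a subfactor of finite index $[2]^2$, where $[k] = (\nu^k-\nu^{-k})/(\nu-\nu^{-1})$. Assume that it is $n-1$ supertransitive with $n \geq 2$, and that its principal graphs $\Gamma$ and $\Gamma'$ have triple points at depth $n-1$. Call the vertices at depth $n$ of $\Gamma$ $\alpha_2$ and $\alpha_3$, and those of $\Gamma'$ $\gamma_2$ and $\gamma_3$. The same symbols stand for the corresponding minimal projections in the $n$-box spaces. Put
$$p = \dim \alpha_2, \qquad q = \dim \alpha_3, \qquad r = p/q.$$
The perpendicular complement of Temperley-Lieb in the $n$-box space is a line, and $\lambda$ denotes the eigenvalue of the rotation on it. Two results preceded Snyder's.

\begin{thm}[Triple-single obstruction {\cite[\S 3.1]{MPPS12}}] \label{TS}
When $\gamma_3$ is $1$-valent, $|p-q| \leq 1$.
\end{thm}

\begin{thm}[Quadratic tangles obstruction \cite{Jon12}] \label{QT}
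When $\gamma_3$ is $1$-valent and $\gamma_2$ is $3$-valent,
\begin{equation} \label{formula}
r+\frac{1}{r} = \frac{\lambda+\lambda^{-1}+2}{[n][n+2]}+2.
\end{equation}
\end{thm}

Snyder removed the hypothesis on $\gamma_2$, and this is the result we prove. We use no assumption on the parity of $n$, on the size of the index, or on the ordering of the dimensions.

\begin{thm}[\cite{Sny13}] \label{main}
Equation \eqref{formula} holds whenever $\gamma_3$ is $1$-valent.
\end{thm}

The proof consists in finding complex numbers $\sigma$ and $\tau$ with
$$|\sigma| = |\tau| = 1, \qquad p\sigma+q\tau = \pm 1, \qquad \sigma\tau = -\lambda.$$
The ideas behind the first two relations are not new. Phases satisfying them occur as normalized entries of a connection in \cite[\S 3.1]{MPPS12} and \cite{Sny13}. We prove the first by the $1$-valent case of Liu's relation \cite[\S 2.3]{Pen15}, and the second by a Jones-Wenzl coefficient which Penneys also uses. The simplification comes from the third relation. We obtain it by letting rotation act on the \emph{quotient} by Temperley-Lieb, where no vectors have to be chosen or normalized, and it makes the remaining algebra linear. We do not recover the more general obstruction of \cite{Pen15}.

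\section{Background}

We use only standard properties of the planar algebra $P_{k,\pm}$ of $N \subset M$, for which see \cite[\S 2]{Jon12}. It is spherical, because the subfactor is irreducible. The graph $\Gamma$ goes with the shading $+$, and $\Gamma'$ with the shading $-$. The product $xy$ is $x$ stacked above $y$, and $x \otimes 1$ is $x$ with a strand added on the right. The trace $\Tr$ closes all strands, so the trace of a minimal projection is the dimension of its vertex. We write $E_i$ for the cup-cap diagrams, with $E_i^2 = [2]E_i$, and $\jw{k}$ for the Jones-Wenzl projection, which has trace $[k+1]$.

By supertransitivity $P_{n-1,\pm} = \TL_{n-1,\pm}$, while $\jw{n}$ splits as $\alpha_2+\alpha_3$ in $P_{n,+}$ and as $\gamma_2+\gamma_3$ in $P_{n,-}$. Thus each of these four projections is killed by every Temperley-Lieb diagram except the identity. Since dimensions are at least $1$, we also have $p+q = [n+1] \geq 2$.

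Only one path of length $n$ leads from the root of $\Gamma$ to $\alpha_j$, so $\alpha_j$ is central as well as minimal. Hence
$$x\alpha_j = \chi_j(x)\,\alpha_j \qquad (j=2,3)$$
defines two $*$-homomorphisms $\chi_2, \chi_3 \colon P_{n,+} \to \mathbb{C}$. They agree on $\TL_{n,+}$, where both return the coefficient of the identity diagram.

Let $\F \colon P_{n,\pm} \to P_{n,\mp}$ be rotation by one click,
$$\F(x) = \
\begin{tikzpicture}[baseline=-.1cm]
\draw[line width=2pt] (-.15,.3) -- (-.15,.9);
\draw[line width=2pt] (.15,-.3) -- (.15,-.9);
\draw (.25,.3) arc (180:0:.2) -- (.65,-.9);
\draw (-.25,-.3) arc (0:-180:.2) -- (-.65,.9);
\draw (-.4,-.3) rectangle (.4,.3);
\node at (0,0) {$x$};
\end{tikzpicture}\ ,$$
where a thick line stands for $n-1$ strands. The map $\F$ is unitary for the inner product $\langle x,y\rangle = \Tr(x^*y)$, permutes the Temperley-Lieb diagrams, and satisfies $\F(x)^* = \F^{-1}(x^*)$. The rotation is $\rho = \F^2$. (The opposite convention inverts $\lambda$, which does not affect \eqref{formula}.) Since $\rho$ preserves Temperley-Lieb and is multiplication by $\lambda$ on its complement,
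\begin{equation} \label{quotient}
\rho(x) - \lambda x \in \TL_{n,+} \qquad \text{for every } x \in P_{n,+}.
\end{equation}

Finally we need one well-known coefficient (see \cite{FK97, Mor15}), whose proof we recall.

\begin{lem} \label{coefficient}
The diagram $\F(1) = E_1E_2\cdots E_{n-1}$ has coefficient $(-1)^{n-1}/[n]$ in $\jw{n}$.
\end{lem}

\begin{proof}
Let $c_k$ be the coefficient of $D_k = E_1 \cdots E_{k-1}$ in $\jw{k}$, so $c_1 = 1$. Wenzl's recursion \cite{Wen87} is
$$\jw{k} = \jw{k-1}\otimes 1 - \frac{[k-1]}{[k]}\,(\jw{k-1}\otimes 1)\,E_{k-1}\,(\jw{k-1}\otimes 1).$$
The only arc on the bottom edge of $D_k$ joins the last two points. So $D_k$ does not occur in the first term. It arises in the second only by taking the identity from the lower projection, and then $D_{k-1}$ from the upper one. Hence $c_k = -\frac{[k-1]}{[k]}c_{k-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

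We rotate the projection at the $1$-valent vertex and evaluate the two characters on the result. That is, we put
$$u = [2]\,\F(\gamma_3) \in P_{n,+}, \qquad \sigma = \chi_2(u), \qquad \tau = \chi_3(u).$$

First we show that $\sigma$ and $\tau$ are phases. To say that $\gamma_3$ is $1$-valent is to say that $\gamma_3 \otimes 1$ is a minimal projection, corresponding to the triple point of $\Gamma'$. In particular $[2]\Tr(\gamma_3) = [n]$. By minimality $(\gamma_3\otimes 1)E_n(\gamma_3 \otimes 1)$ is a multiple of $\gamma_3 \otimes 1$, and taking traces shows that the factor is $1/[2]$. Closing the leftmost strand in this identity gives the middle equality in
$$\F(\gamma_3)^*\F(\gamma_3) = \
\begin{tikzpicture}[baseline=-.1cm]
\draw[line width=2pt] (-.15,-.4) -- (-.15,.4);
\draw[line width=2pt] (.15,1) -- (.15,1.5);
\draw[line width=2pt] (.15,-1) -- (.15,-1.5);
\draw (.25,-.4) arc (180:0:.2) -- (.65,-1.5);
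\draw (.25,.4) arc (-180:0:.2) -- (.65,1.5);
\draw (-.25,-1) arc (0:-180:.2) -- (-.65,1) arc (180:0:.2);
\draw (-.4,-1) rectangle (.4,-.4);
\draw (-.4,.4) rectangle (.4,1);
\node at (0,-.7) {$\gamma_3$};
\node at (0,.7) {$\gamma_3$};
\end{tikzpicture}
\ = \frac{1}{[2]}\
\begin{tikzpicture}[baseline=-.1cm]
\draw[line width=2pt] (.15,.3) -- (.15,.9);
\draw[line width=2pt] (.15,-.3) -- (.15,-.9);
\draw (.65,-.9) -- (.65,.9);
\draw (-.25,-.3) arc (0:-180:.2) -- (-.65,.3) arc (180:0:.2);
\draw (-.4,-.3) rectangle (.4,.3);
\node at (0,0) {$\gamma_3$};
\end{tikzpicture}
\ = \frac{1}{[2]^2}\,\jw{n-1}\otimes 1.$$
For the last equality, the left partial trace of $\gamma_3$ lies in $\TL_{n-1,+}$, is killed by each $E_i$, and has trace $[n]/[2]$, so it equals $\jw{n-1}/[2]$. Thus $u^*u = \jw{n-1}\otimes 1$, and applying $\chi_2$ and $\chi_3$ gives
\begin{equation} \label{phases}
|\sigma| = |\tau| = 1.
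\end{equation}

Next we pair $u$ with $\jw{n} = \alpha_2+\alpha_3$. Since $\F$ is unitary,
$$p\sigma+q\tau = \langle \jw{n}, u\rangle = [2]\,\langle \F^{-1}(\jw{n}), \gamma_3 \rangle.$$
Among the diagrams in $\F^{-1}(\jw{n})$ only the identity pairs nontrivially with $\gamma_3$, and Lemma \ref{coefficient} gives its coefficient. As $[2]\Tr(\gamma_3) = [n]$, we get
\begin{equation} \label{sum}
p\sigma+q\tau = \varepsilon, \qquad \text{where } \varepsilon = (-1)^{n-1}.
\end{equation}
In particular $\sigma \neq \tau$, because $p+q>1$.

Now we bring in $\lambda$. Since $\gamma_3$ is self-adjoint, $u^* = [2]\,\F^{-1}(\gamma_3)$, and so $\rho(u^*) = u$. By \eqref{quotient} the element $u - \lambda u^*$ lies in Temperley-Lieb, where $\chi_2$ and $\chi_3$ agree. Therefore $\sigma - \lambda/\sigma = \tau - \lambda/\tau$. This says that $(\sigma-\tau)(\sigma\tau+\lambda) = 0$, so
\begin{equation} \label{product}
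\sigma\tau = -\lambda.
\end{equation}

It remains to eliminate the phases. Conjugating \eqref{sum} and multiplying by $\sigma\tau$ gives a second linear equation, $q\sigma + p\tau = -\varepsilon\lambda$. Eliminating $\tau$ between the two yields
\begin{equation} \label{linear}
(p^2-q^2)\,\sigma = \varepsilon\,(p+\lambda q).
\end{equation}
The squared absolute values of the two sides are
$$(p-q)^2\,[n+1]^2 = (p-q)^2 + pq\,(\lambda+\lambda^{-1}+2).$$
Since $[n+1]^2-1 = [n][n+2]$ is positive and $(p-q)^2/pq = r+r^{-1}-2$, this is \eqref{formula}. \qed

\begin{rem}
Equation \eqref{linear} puts Theorem \ref{main} in the compact form
$$|p+\lambda q| = |p^2-q^2|.$$
Theorem \ref{TS} is then the triangle inequality $|p+\lambda q| \leq p+q$. One also sees at once that $\lambda = -1$ exactly when $p=q$, as happens for the Haagerup subfactor.
\end{rem}

\begin{rem}
In \cite{Sny13} the link between the phases and $\lambda$ is the equation $\sigma - \tau = \sqrt{\lambda}\sqrt{[n][n+2]/pq}$, which rests on the results of \cite{IJMS12} and on the normalized eigenvectors. Dividing that equation by its complex conjugate gives \eqref{product}. The point of the proof above is that this consequence is all one needs, and that it follows directly from \eqref{quotient}.
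\end{rem}

\end{document}
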